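\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title[D-finiteness and height]{D-finiteness and height: uniform linear lower bounds, and lower bounds for almost all coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{D-finite power series, P-recursive sequences, heights}
\subjclass[2020]{Primary: 11G50, 11B37. Secondary: 13F25, 12H10}

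\begin{abstract}
Let $\sum a_nz^n$ be a D-finite series with algebraic coefficients, given by a recurrence of order $r$, and suppose that $a_n$ is not of the form $\sum R_i(n)\alpha_i^n$ with rational functions $R_i$. We prove that $h(a_n)\ge cn/(r^2\log 2r)$ on a set of positive lower density, where $c$ is an absolute constant. For a class that includes all irreducible recurrences the bound improves to $cn/(r\log 2r)$, which is optimal up to the logarithm. We also prove that, on each residue class to a suitable modulus, a quotient of two P-recursive sequences either is a rational function of $n$ or has height at least $n/\omega(n)$ for almost all $n$, however slowly $\omega(n)$ tends to infinity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A power series $f(z)=\sum a_nz^n\in\Qbar[[z]]$ is D-finite if it solves a nonzero linear differential equation over $\Qbar(z)$. Equivalently \cite{Sta80}, the sequence $a=(a_n)$ is \emph{P-recursive}: there are polynomials $A_i$ with $A_0A_r\ne0$ such that
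\begin{equation}\label{eq:rec}
A_0(n)a_n+A_1(n)a_{n+1}+\cdots+A_r(n)a_{n+r}=0\qquad\text{for all large }n.
\end{equation}
The least possible $r$ is the \emph{order} of $a$. The arithmetic complexity of $a_n$ is measured by its absolute logarithmic Weil height $h(a_n)$. One expects this height to grow quickly unless $a$ has a very simple form.

Bell, Nguyen, and Zannier \cite{BNZ20} showed that $h(a_n)=o(\log n)$ forces $f$ to be rational. They refined this in \cite[Theorem~1.1]{BNZ23}, as follows. Let $f\in K[[z]]$ be D-finite and irrational, with $K$ a number field. If the radius of convergence is $0$ or $\infty$, then $h(a_n)\gg n\log n$ on a set of positive upper density. Otherwise, on such a set, either $h(a_n)\gg n$ or the denominator of $a_n$ is $\gg n$. In all cases
\begin{equation}\label{eq:BNZ}
h(a_n)>\frac{\log n}{[K:\Q]}+O(1)\qquad\text{on a set of positive upper density.}
\end{equation}
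With Chen \cite{BCNZ24}, they later proved that $f$ is rational if the height of the whole vector $(a_0,\dots,a_n)$ is $o(n)$. This does not bound individual coefficients, as $\log(1+z)$ shows. For certain sequences of order one over $\Q$, Kenison et al.\ \cite{KKL25} proved that $h(a_n)\gg n$ for all large $n$, with a constant depending on the sequence.

We strengthen the theorem of \cite{BNZ23} in two directions. The first is a linear lower bound whose constant depends only on $r$. The second replaces sets of positive density by almost all of a residue class.

We identify sequences that agree for large $n$. Sequences in $\Qbar$ then form an algebra over $F:=\Qbar(x)$, where $R(x)$ acts as multiplication by $R(n)$. Let $\sigma$ be the shift, $(\sigma a)_n=a_{n+1}$, and let $V(a)$ be the $F$-span of $a,\sigma a,\sigma^2a,\dots$. Its dimension is the order of $a$. We call $a\neq0$ \emph{irreducible} if $V(a)$ has no $\sigma$-stable subspace other than $0$ and itself; that is, if the minimal recurrence operator of $a$ does not factor over $F$. We call $a$ \emph{elementary} if
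\[
a_n=R_1(n)\alpha_1^n+\cdots+R_s(n)\alpha_s^n,\qquad s\ge0,\quad R_i\in F,\quad\alpha_i\in\Qbar^*.
\]
The coefficients of rational functions and of $\log(1+z)$ are elementary. Our main result concerns all other P-recursive sequences.

\begin{theorem}\label{thm:main}
Put $c=10^{-10}$. Let $\sum a_nz^n\in\Qbar[[z]]$ be D-finite, suppose that $a=(a_n)$ is not elementary, and let $r$ be its order. The following hold for every sufficiently large $N$.
\begin{itemize}
\item[(a)] At least $cN/(r\log 2r)$ integers $n\in[N,2N]$ satisfy
\[
h(a_n)\ge\frac{c\,n}{r^2\log 2r}.
\]
\item[(b)] If $V(a)$ contains an irreducible sequence that is not elementary, then at least $cN/(r\log 2r)$ integers $n\in[N,2N]$ satisfy
\[
h(a_n)\ge\frac{c\,n}{r\log 2r}.
\]
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:sharp}
The threshold for $N$ depends on $a$. The bounds themselves do not depend on the number field, on the degrees or heights of the $A_i$, or on the initial values. No such statement holds for elementary sequences, since $h(2^{n/m})=n(\log 2)/m$.

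The hypothesis of (b) holds if $a$ is irreducible, or is a sum of irreducible sequences, or if $V(a)$ contains no sequence $\alpha^n$ with $\alpha\ne0$. Both bounds in (b) are optimal up to a factor $O(\log 2r)$. Indeed, the coefficients of $(1-4z^r)^{-1/2}$ form an irreducible non-elementary sequence of order $r$ (Proposition~\ref{prop:example}). They vanish unless $r\mid n$, and they have height at most $n(\log4)/r$.
\end{remark}

Theorem~\ref{thm:main} is an analogue for D-finite series of the Schinzel--Zassenhaus problem. Dimitrov \cite{Dim19} solved that problem by proving that a nonzero algebraic integer of degree at most $r$, other than a root of unity, has a conjugate of modulus at least $2^{1/(4r)}$. Over $\Q$ his theorem takes care of the elementary sequences, and we obtain a dichotomy for all D-finite series.

\begin{corollary}\label{cor:Q}
Let $\sum a_nz^n\in\Q[[z]]$ be D-finite and let $r$ be the order of $a$. Either there is $M\geq1$ such that $a_n$ is eventually a rational function of $n$ on each residue class modulo $M$, or the conclusion of Theorem~\ref{thm:main}(a) holds.
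\end{corollary}

The upper density of $S\subseteq\N$ is $\limsup|S\cap[1,N]|/N$. A property holds for \emph{almost all} $n$ if it fails on a set of upper density zero. Our second result applies to quotients, and hence to every rational expression in finitely many P-recursive sequences.

\begin{theorem}\label{thm:almostall}
Let $\sum a_nz^n,\ \sum b_nz^n\in\Qbar[[z]]$ be D-finite. There is $M\ge1$ such that each residue class $\mathcal C$ modulo $M$ has one of the following properties.
\begin{itemize}
\item[(i)] There are $P,Q\in\Qbar[x]$, not both zero, with $P(n)a_n=Q(n)b_n$ for all large $n\in\mathcal C$.
\item[(ii)] The upper density of $\{n\in\mathcal C:\ b_n=0\text{ or }h(a_n/b_n)\le\varepsilon n\}$ tends to $0$ as $\varepsilon\to0$. In particular, for every function $\omega(n)\to\infty$ we have $h(a_n/b_n)\ge n/\omega(n)$ for almost all $n\in\mathcal C$.
\end{itemize}
\end{theorem}

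\begin{remark}
Take $b_n=1$. On each class, either $a_n=R(n)$ and $h(a_n)=(\deg R)\log n+O(1)$, or $h(a_n)\gg n$ on a proportion of the class as close to $1$ as we wish. This contains \eqref{eq:BNZ} without the factor $1/[K:\Q]$, and it shows that $h(a_n)=o(n)$ implies $h(a_n)=O(\log n)$; both points are raised in \cite[\S4]{BNZ23}. For radius of convergence $0$ or $\infty$, see Remark~\ref{rem:gevrey}.

With general $b$, the theorem applies for instance to the convergents of a continued fraction with polynomial entries. Lower bounds of logarithmic size are known for the much wider class of dynamical sequences \cite{BHS20}. Quotients of recurrences with constant coefficients were studied in \cite{CZ02} by means of the Subspace Theorem.
\end{remark}

The paper is organized as follows. In \S\ref{sec:prelim} we collect a zero estimate, some analytic facts, and consequences of Szemer\'edi's theorem. Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}. From \cite{BNZ23} we take the idea of multiplying $a_n$ by an integer-valued polynomial found by the box principle. Here the multiplier is a difference operator, and it is required to clear denominators. In place of Hankel determinants we use powers of one small integral polynomial, in the manner of Fekete \cite{Fek23}. Theorem~\ref{thm:almostall} is proved in \S\ref{sec:proof2} with an interpolation determinant of the kind used by Bombieri and Pila \cite{BP89}. In \S\ref{sec:conclude} we verify the example of Remark~\ref{rem:sharp} and state what remains open.

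\section{Preliminary results}\label{sec:prelim}

\subsection{Heights}
We regard $\Qbar$ as a subfield of $\C$. Let $K$ be a number field of degree $d$. The letter $\tau$ ranges over the $d$ embeddings $K\to\C$. We normalize the absolute values of $K$ as in \cite[Chapter~1]{BG06}, so that the product formula holds and
\[
h([x_0:\dots:x_m])=\sum_v\log\max_i|x_i|_v .
\]
The archimedean places contribute $d^{-1}\sum_\tau\log\max_i|\tau x_i|$. For a tuple we write $h(x_1,\dots,x_m)=h([1:x_1:\dots:x_m])$. We use the following standard facts.
\begin{itemize}
\item[(H1)] The height of a sum of $k$ tuples is at most $\log k$ plus the sum of their heights.
\item[(H2)] For $R\in F^*$ we have $h(R(n))=(\deg R)\log n+O(1)$.
\item[(H3)] A root of a nonzero polynomial $\sum_{i\le m} x_iY^i$ has height at most $h([x_0:\dots:x_m])+\log2$.
\item[(H4)] For $x_i\in K$, the index of $\cO_K$ in $\cO_K+\cO_Kx_1+\dots+\cO_Kx_m$ is at most $\exp(d\,h(x_1,\dots,x_m))$.
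\end{itemize}

\subsection{P-recursive sequences}\label{subsec:prec}
Sums and products of P-recursive sequences are P-recursive \cite{Sta80}. By \eqref{eq:rec}, the terms of a P-recursive sequence in $\Qbar$ lie in a number field.

By a \emph{$\sigma^m$-module} we mean a finite-dimensional $F$-space of sequences stable under $\sigma^m$, or a quotient of two such spaces. Morphisms are $F$-linear maps commuting with $\sigma^m$. Since $\sigma$ is a semilinear automorphism of the space of sequences, $\sigma^m$ is bijective on every $\sigma^m$-module. Let $\cE$ be the space of elementary sequences.

\begin{lemma}\label{lem:elem}
If $a_n=\sum_{i=1}^sR_i(n)\alpha_i^n$ with distinct $\alpha_i\in\Qbar^*$ and nonzero $R_i\in F$, then $V(a)=\bigoplus_iF\alpha_i^n$.
\end{lemma}
\begin{proof}
The matrix $(R_i(x+j)\alpha_i^j)$, with $0\le j<s$, is invertible over $F$: divide by $R_i(x)$ and let $x\to\infty$ to obtain a Vandermonde matrix. So each $\alpha_i^n$ lies in $V(a)$. In particular a nonempty sum of this form is never zero, which shows that the sum of the lines $F\alpha_i^n$ is direct.
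\end{proof}

The \emph{sections modulo $m$} of $u$ are the sequences $(u_{mn+j})_n$ with $0\le j<m$. For a pair of sequences we use the same $j$ in both entries. Let $V_m(a)$ be the $F$-span of the $\sigma^{mi}a$ with $i\ge0$, and put $V_m(a,b)=V_m(a)+V_m(b)$. If $a$ has order $r$, then $V_m(a)$ is spanned by the terms with $i<r$.

We call a P-recursive sequence, or a pair of them, \emph{steady} if $V_m=V_1$ for all $m$. Taking a section modulo $m$ maps $V_{mk}$ onto the space $V_k$ of the section. Hence sections of a steady sequence or pair are steady. Moreover, if $M$ minimizes $\dim V_M$ among the multiples of a given integer, then $V_{Mk}=V_M$ for all $k$, so all sections modulo $M$ are steady.

The following zero estimate is a simple analogue for recurrences of Shidlovskii's lemma.

\begin{lemma}\label{lem:zero}
Fix P-recursive sequences $u^{(1)},\dots,u^{(k)}$ of orders $r_1,\dots,r_k$, and put $R=\sum r_i$. Let
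\[
y_n=\sum_{i=1}^k\sum_{j<r_i}P_{ij}(n)\,u^{(i)}_{n+j},\qquad P_{ij}\in\Qbar[x],\quad\deg P_{ij}\le L_i,
\]
with $L_i\geq0$. If $y$ is not eventually zero, then at most $\sum r_iL_i+O(1)$ integers $n\ge0$ satisfy $y_n=\dots=y_{n+R-1}=0$. The implied constant depends only on the $u^{(i)}$.
\end{lemma}
\begin{proof}
Let $Y_n$ be the column vector of the $u^{(i)}_{n+j}$. There are $n_0$ and a block diagonal matrix $A(x)$ over $F$, with no pole at any integer $n\ge n_0$, such that $Y_{n+1}=A(n)Y_n$ for $n\ge n_0$. Let $P$ be the row vector of the $P_{ij}$, and define
\[
P^{(0)}=P,\qquad P^{(l+1)}(x)=P^{(l)}(x+1)A(x).
\]
For $n\ge n_0$, every $P^{(l)}$ is regular at $n$ and $y_{n+l}=P^{(l)}(n)Y_n$.

Let $m\le R$ be least such that $P^{(m)}$ lies in the $F$-span of $P^{(0)},\dots,P^{(m-1)}$. By induction this span contains every $P^{(l)}$. Choose a nonzero $m\times m$ minor $\Delta(x)$ of these $m$ rows. After multiplication by a fixed polynomial, their entries in the $i$th block are polynomials of degree at most $L_i+O(1)$. Hence $\Delta$ has at most $\sum r_iL_i+O(1)$ zeros.

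If $n\ge n_0$ and $\Delta(n)\ne0$, then by Cramer's rule every $P^{(l)}(n)$ is a linear combination of $P^{(0)}(n),\dots,P^{(m-1)}(n)$. So $y_n=\dots=y_{n+m-1}=0$ would force $y_{n+l}=0$ for all $l\ge 0$.
\end{proof}

\subsection{Growth and analytic continuation}
In this subsection $a$ is a complex sequence satisfying \eqref{eq:rec} with $r\geq1$ and $A_i\in\C[x]$. Let $\mu=\max\deg A_i$, and let $\chi(w)\ne0$ be the coefficient of $x^\mu$ in $\sum_iA_i(x)w^i$. Thus $\deg\chi\le r$. We first recall a classical result; see \cite[Theorem~2]{MS10}.

\begin{theorem}[Perron--Kreuser]\label{thm:PK}
If $a$ is not eventually zero, there is a rational number $\kappa$, with denominator at most $r$, such that $0<\limsup|a_n/n!^{\kappa}|^{1/n}<\infty$.
\end{theorem}

We need a lower bound valid for all large $n$. For recurrences of Poincar\'e type this is known \cite{Pit02}; we give a proof for the general case.

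\begin{lemma}\label{lem:growth}
If $0<R<\limsup|a_n|^{1/n}\le\infty$, then $\max_{0\le i<r}|a_{n+i}|\ge R^n$ for all large $n$.
\end{lemma}
\begin{proof}
Choose $R_1$ strictly between $R$ and the upper limit so that $\chi$ has no root of modulus $R_1$. The sequence $u_n=a_n/R_1^n$ is unbounded. Dividing \eqref{eq:rec} by $n^\mu R_1^n$ gives
\[
(\chi(R_1\sigma)u)_n=O\Big(n^{-1}\max_{0\le i\le r}|u_{n+i}|\Big).
\]
Truncate the Laurent series of $1/\chi(R_1w)$ on $|w|=1$. This gives a Laurent polynomial $B$ such that the moduli of the coefficients of $1-B(w)\chi(R_1w)$ have sum at most $1/4$. Hence there are $J$ and $n_0$ with
\[
|u_n|\le\tfrac12\max_{|j|\le J}|u_{n+j}|\qquad(n\ge n_0).
\]
Call $n$ a record if $|u_n|\ge\max(1,|u_0|,\dots,|u_{n-1}|)$. There are infinitely many records. By the last inequality, each record $n\ge n_0$ is followed by another in $(n,n+J]$. So $\max_{0\le j\le J}|a_{n+j}|\gg R_1^n$ for all large $n$. Each of these terms is a combination of $a_n,\dots,a_{n+r-1}$ with coefficients of size at most $n^{O(1)}$, and the lemma follows.
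\end{proof}

A \emph{star of radius $\rho$} is a set $\{s\zeta:\ 0\le s\le\rho,\ \zeta\in Z\}$, where $Z$ is a finite nonempty subset of the unit circle. The elements of $Z$ are its \emph{directions}.

\begin{lemma}\label{lem:star}
Suppose that $\limsup|a_n|^{1/n}\le\rho$, where $0<\rho<\infty$. There is a star $\Sigma$ of radius $\rho$, with at most $r$ directions, such that every open set containing $\Sigma$ carries a compactly supported finite complex measure $\nu$ with $a_n=\int w^n\,d\nu(w)$ for all $n\ge0$.
\end{lemma}
\begin{proof}
Put $f=\sum a_nz^n$ and $\vartheta=z\,d/dz$. By \eqref{eq:rec}, $\sum_iz^{r-i}A_i(\vartheta-i)f$ is a polynomial. The leading coefficient of this differential equation is $z^{\mu+r}\chi(1/z)$. So $\varphi(w)=\sum a_nw^{-n-1}$, which is holomorphic for $|w|>\rho$, solves an inhomogeneous linear differential equation whose singular points in $\C^*$ are roots of $\chi$.

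Take as directions the $\beta/|\beta|$ for the nonzero roots $\beta$ of $\chi$, or the single direction $1$ if there are none. Then $\varphi$ continues holomorphically to each open sector between consecutive directions, and hence to $\C\setminus\Sigma$. Take $d\nu=\varphi(w)\,dw/2\pi i$ on a contour that surrounds $\Sigma$ inside the given open set.
\end{proof}

\subsection{Consequences of Szemer\'edi's theorem}
Szemer\'edi's theorem \cite{Sze75} states that for $\ell\ge1$ and $\theta>0$ there is $J=J(\ell,\theta)$ such that every subset of $\{0,\dots,J-1\}$ with at least $\theta J$ elements contains an $\ell$-term arithmetic progression. Cutting $\N$ into blocks of length $J=J(\ell,\theta/2)$ gives the following form.
\begin{itemize}
\item[(Sz)] If $S$ has upper density at least $\theta$, then for some $1\le m\le J$ the set of $n$ with $n,n+m,\dots,n+(\ell-1)m\in S$ has upper density at least $\theta/(2J^2)$.
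\end{itemize}
We also use the theorem of B\'ezivin \cite{Bez89} and Methfessel \cite{Met00}: the zero set of a P-recursive sequence is a union of finitely many arithmetic progressions and a set of density zero. The next two lemmas are in the same spirit. They say that a typical term of a steady sequence is nearly as large as its neighbours.

\begin{lemma}\label{lem:transfer}
Let $a$ be a steady P-recursive sequence in $\Qbar$, let $u^{(1)},\dots,u^{(t)}\in V(a)$, and let $0<\varepsilon<1$. For almost all $n$,
\[
h(a_n)\ge(1-\varepsilon)\,h(u^{(1)}_n,\dots,u^{(t)}_n)-\varepsilon n .
\]
\end{lemma}
\begin{proof}
We may assume that $a$ has order $r\ge1$ and is one of the $u^{(i)}$. Fix $\theta>0$ and put $J=J(r,\theta\varepsilon)$. Let $\mathcal P\subseteq[0,J)$ be an $r$-term progression. By steadiness the $\sigma^pa$ with $p\in\mathcal P$ span $V(a)$, so each $\sigma^ju^{(i)}$ is an $F$-linear combination of them. Let $\mathcal R\subset F$ be the finite set of coefficients that occur for all $\mathcal P$, all $i$, and $0\le j<J$.

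We work in a number field containing all these data. For large $n$ and a place $v$, put
\[
\Lambda_v=\max_{i,\ 0\le j<J}\log^+|u^{(i)}_{n+j}|_v,\qquad
c_v=\log^+|r|_v+\max_{R\in\mathcal R}\log^+|R(n)|_v .
\]
Every $\mathcal P$ contains some $p$ with $\log^+|a_{n+p}|_v\ge\Lambda_v-c_v$. By the choice of $J$, fewer than $\theta\varepsilon J$ values $p\in[0,J)$ violate this inequality. Put $\Lambda=\sum_v\Lambda_v$. Summing over $p$ and $v$ and using (H2), we get for large $n$
\[
\sum_{0\le p<J}\big(\Lambda-h(a_{n+p})\big)\le\theta\varepsilon J\Lambda+O(\log n)\le\theta J\cdot\varepsilon(\Lambda+n).
\]
The summands are nonnegative, so at most $\theta J$ of them exceed $\varepsilon(\Lambda+n)$. Since $\Lambda\ge h(u^{(1)}_{n+p},\dots,u^{(t)}_{n+p})$, the required inequality holds at $n+p$ for all other $p$. So the exceptional set has upper density at most $\theta$, and $\theta$ is arbitrary.
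\end{proof}

\begin{lemma}\label{lem:size}
Let $(a,b)\ne(0,0)$ be a steady pair. There is a sequence $\psi_n=\rho^n\,\Gamma(n/q+1)^p$, with $\rho>0$ and integers $p$ and $q\geq1$, with the following properties. The sequences $a/\psi$ and $b/\psi$ are P-recursive over $\C$, and $\max(|a_n|,|b_n|)\le e^{o(n)}\psi_n$. For every $\varepsilon>0$ we have $\max(|a_n|,|b_n|)\ge e^{-\varepsilon n}\psi_n$ for almost all $n$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:PK} and Stirling's formula we can choose $p,q,\rho$ so that $\limsup(\max(|a_n|,|b_n|)/\psi_n)^{1/n}=1$. Since $\psi_{n+q}/\psi_n$ is a rational function of $n$, the sequences $a/\psi$ and $b/\psi$ are P-recursive. By symmetry assume that $\limsup|a_n/\psi_n|^{1/n}=1$.

Suppose the lower bound fails on a set of positive upper density, and let $s=\dim V_1(a,b)$. By (Sz) there are a fixed $m$ and infinitely many $n$ such that it fails at each of $n,n+m,\dots,n+(s-1)m$. By steadiness, each $\sigma^ia$ is an $F$-linear combination of the $\sigma^{lm}a$ and $\sigma^{lm}b$ with $l<s$. So for these $n$ and each fixed $i$ we have $|a_{n+i}|/\psi_{n+i}\le n^{O(1)}e^{-\varepsilon n}$. This contradicts Lemma~\ref{lem:growth} for $a/\psi$ with $R=e^{-\varepsilon/2}$.
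\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $r\ge1$ put
\[
\eta=\frac1{10^4r},\qquad\lambda=\frac{\eta}{\log(1/\eta)}.
\]
Since $10^4r\le(2r)^{14}$, we have
\begin{equation}\label{eq:lambda}
\lambda\ge\frac{10^{-4}}{14\,r\log2r}.
\end{equation}
Given a number field $K$ of degree $d$, we fix a $\Z$-basis $\omega_1,\dots,\omega_d$ of $\cO_K$ and put $\Omega=\max_\tau\sum_i|\tau\omega_i|$. Let $\cO_K(X)$ be the set of elements of $\cO_K$ with coordinates in $[0,X]$. It has more than $X^d$ elements.

We begin by constructing an integral polynomial that is small near given stars, at a rate independent of $K$.

\begin{lemma}\label{lem:fekete}
For each $\tau$, let $\Sigma_\tau$ be a star of radius $\rho_\tau\ge1$ with at most $r$ directions. Let $k$ be a sufficiently large integer and put $D=50rk$. There is a nonzero $C\in\cO_K[w]$ of degree less than $D$ such that, for every $\tau$,
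\[
|w^D\,(\tau C)(w)|<\rho_\tau^{2D}e^{-k}\qquad\text{whenever } w=w_0(1+\xi),\ w_0\in\Sigma_\tau,\ |\xi|\le\eta .
\]
\end{lemma}
\begin{proof}
Put $X=e^{k/20}$ and $Y_\tau=D\Omega X\rho_\tau^D$. For $C=\sum_{j<D}c_jw^j$, a direction $\zeta$ of $\Sigma_\tau$, and $l\ge0$, put
\[
m_l(\tau,\zeta)=\sum_{j<D}\tau(c_j)(\rho_\tau\zeta)^j(1-2j/D)^l .
\]
If the coordinates of the $c_j$ have modulus at most $X$, then $|m_l(\tau,\zeta)|\le Y_\tau$. Cut the square of side $2Y_\tau$ centred at $0$ into $9^{k+1}$ equal squares. Each has diameter less than $3^{-k}Y_\tau$. There are at most $drk$ triples $(\tau,\zeta,l)$ with $l<k$, and for $k\ge8$
\[
X^{dD}=e^{2.5drk^2}>9^{(k+1)drk}.
\]
So two distinct polynomials with coefficients in $\cO_K(X)$ determine the same squares for all these triples. Their difference $C$ satisfies $|m_l|\le3^{-k}Y_\tau$ for $l<k$, and $|m_l|\le Y_\tau$ for all $l$.

The claim is trivial for $w=0$. Otherwise $w=\rho_\tau\zeta e^{-y/D}$, where $y=y_0+y_1$ with $y_0\ge0$ and $|y_1|\le2\eta D=k/100$. Then
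\[
w^D(\tau C)(w)=(\rho_\tau\zeta)^D\,e^{-3y/2}\sum_{l\ge0}\frac{(y/2)^l}{l!}\,m_l(\tau,\zeta).
\]
We have $\operatorname{Re}y\ge|y|-2|y_1|$ and $e^{-3|y|/2}(|y|/2)^l/l!\le3^{-l}$. Therefore
\[
|w^D(\tau C)(w)|\le\rho_\tau^De^{0.03k}\sum_{l\ge0}3^{-l}|m_l|\le3D\Omega\,\rho_\tau^{2D}\,e^{0.08k}\,3^{-k}.
\]
Since $\log3>1.09$, this is less than $\rho_\tau^{2D}e^{-k}$ for large $k$.
\end{proof}

Both parts of the theorem come from the following statement.

\begin{proposition}\label{prop:key}
Let $a$ be a P-recursive sequence in $\Qbar$ of order $r$, and let $1\le t\le r$. Suppose that $a,\sigma a,\dots,\sigma^{t-1}a$ are linearly independent over $F$ modulo $\cE$. Then for all large $N$, more than $\lambda N/3$ integers $n\in[N,2N]$ satisfy
\[
h(a_n,\dots,a_{n+t-1})>t\eta\lambda N .
\]
\end{proposition}
\begin{proof}
Let $K$ contain the $a_n$ and the coefficients of \eqref{eq:rec}. Write $H(n)=h(a_n,\dots,a_{n+t-1})$, and let $E$ be the set of $n\in[N,2N]$ with $H(n)>t\eta\lambda N$. Implied constants may depend on $a$, but not on $N$.

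\emph{Step 1: archimedean growth.} Put $\rho_\tau=\max(1,\limsup|\tau a_n|^{1/n})\in[1,\infty]$. Suppose first that $d^{-1}\sum_\tau\log\rho_\tau>\eta$. By Lemma~\ref{lem:growth}, for all large $n$,
\[
\sum_{0\le j<r/t}H(n+jt)\ge\frac1d\sum_\tau\max_{0\le i<r}\log^+|\tau a_{n+i}|>\eta n .
\]
The left side has at most $2r/t$ terms, and $\lambda<1/(2r)$. So any $r$ consecutive integers in $[N,2N]$ include an element of $E$, which gives the result. We may therefore assume that
\begin{equation}\label{eq:rho}
\frac1d\sum_\tau\log\rho_\tau\le\eta .
\end{equation}
Let $\Sigma_\tau$ be the star of radius $\rho_\tau$ given by Lemma~\ref{lem:star} for $\tau a$. Fix $k$, $D$, and $C$ as in Lemma~\ref{lem:fekete}. By compactness, $\Sigma_\tau$ has an open neighbourhood $U_\tau$ such that
\begin{equation}\label{eq:nbhd}
|w|\le\rho_\tau e^\eta\quad\text{and}\quad|w^D(\tau C)(w)|\le\rho_\tau^{2D}e^{-k}
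\end{equation}
for all $w=w_0(1+\xi)$ with $w_0\in U_\tau$ and $|\xi|\le\eta$. Fix a measure $\nu_\tau$ on $U_\tau$ with $\tau a_n=\int w^n\,d\nu_\tau$. None of these choices depends on $N$.

From now on suppose that $N$ is large and $|E|\le\lambda N/3$. We will reach a contradiction.

\emph{Step 2: clearing denominators.} Put $L=\lfloor\lambda N\rfloor$ and $X=e^{5\eta N}$. Then $|E|\le L/2$. As $2e/\lambda\le\eta^{-2}$, we have
\[
\binom nj\le(2e/\lambda)^{\lambda N}\le e^{2\eta N}\qquad(0\le n\le2N,\ 0\le j<L).
\]
For $p_{ij}\in\cO_K(X)$, with $0\le i<t$ and $0\le j<L$, put
\[
P_i(x)=\sum_{j<L}p_{ij}\binom xj,\qquad b_n=\sum_{i<t}P_i(n)a_{n+i}.
\]
There are more than $X^{dtL}$ choices of the $p_{ij}$. To each choice attach the values $P_i(n)$ for $n\in E$, and the classes of $b_n$ modulo $\cO_K$ for $n\in[N,2N]\setminus E$. By (H4), the number of possible outcomes is at most
\[
\big(2LXe^{2\eta N}\big)^{dtL/2}\,e^{dt\eta\lambda N(N+1)}=\exp\big((4.5+o(1))\,dt\eta\lambda N^2\big).
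\]
On the other hand, $X^{dtL}=\exp((5+o(1))\,dt\eta\lambda N^2)$. So two choices have the same outcome. Subtracting them gives $p_{ij}\in\cO_K$, not all zero, with $|\tau p_{ij}|\le\Omega X$ and
\begin{equation}\label{eq:integral}
b_n\in\cO_K\qquad\text{for all }n\in[N,2N].
\end{equation}

\emph{Step 3: a recurrence with constant coefficients.} Put $q=\lfloor N/(4D)\rfloor$, so that $qk=50\eta N+O(1)$. Let $N\le n\le7N/4$ and put $z_n=(C(\sigma)^qb)_n$. By \eqref{eq:integral}, $z_n\in\cO_K$. Write $G(w)=w^n(\tau C)(w)^q$, and let $[\xi^j]$ denote the coefficient of $\xi^j$. The binomial theorem gives
\[
\tau z_n=\sum_{i<t}\sum_{j<L}\tau(p_{ij})\int w^i\,[\xi^j]G\big(w(1+\xi)\big)\,d\nu_\tau(w).
\]
For $w\in U_\tau$ and $|\xi|=\eta$, \eqref{eq:nbhd} shows that
\[
|G(w(1+\xi))|\le(\rho_\tau e^\eta)^{n-qD}\big(\rho_\tau^{2D}e^{-k}\big)^q\le\rho_\tau^{2N}e^{2\eta N-qk}.
\]
By Cauchy's inequality, taking the coefficient of $\xi^j$ multiplies this bound by at most $\eta^{-L}\le e^{\eta N}$. Hence
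\[
\log|\tau z_n|\le2N\log\rho_\tau+(5+1+2-50)\eta N+O(\log N).
\]
By \eqref{eq:rho}, the norm of $z_n$ has modulus less than $1$. Thus $z_n=0$ for $N\le n\le7N/4$.

\emph{Step 4: the zero estimate.} Let $\beta$ run over the nonzero roots of $C$, with multiplicities $m_\beta$. By Step 3 there are polynomials $R_\beta$ with $\deg R_\beta<qm_\beta$ such that
\[
y_n=\sum_{i<t}P_i(n)a_{n+i}-\sum_\beta R_\beta(n)\beta^n
\]
vanishes at $3N/4-O(1)$ consecutive integers. (A root of $C$ at $0$ only translates the interval.) The $P_i$ are not all zero, so by hypothesis $y$ is not eventually zero. The sequences $a$ and $\beta^n$ do not depend on $N$. Lemma~\ref{lem:zero} therefore gives
\[
\frac{3N}4\le rL+q\sum_\beta m_\beta+O(1)\le\frac N{10^4}+\frac N4+O(1),
\]
which is false for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Apply Proposition~\ref{prop:key} with $t=1$, and use \eqref{eq:lambda} and $N\ge n/2$.
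\end{proof}

For part (b) we use the case $t=r$. We must then pass from tuples to single terms without losing a factor $r$. This requires the following lemma, which is an instance of Clifford theory for a cyclic quotient.

\begin{lemma}\label{lem:clifford}
Let $W$ be a simple $\sigma$-module. There are $m\ge1$ and a $\sigma^m$-submodule $W_0$ such that $W=\bigoplus_{0\le i<m}\sigma^iW_0$, and such that for every multiple $M$ of $m$ the summands are simple and pairwise non-isomorphic $\sigma^M$-modules.
\end{lemma}
\begin{proof}
The characteristic polynomial of an endomorphism of a $\sigma^M$-module is invariant under $x\mapsto x+M$, so it has coefficients in $\Qbar$. Hence every endomorphism of a simple module is a scalar in $\Qbar$.

Choose $M_1$ and a nonzero $\sigma^{M_1}$-submodule $U\subseteq W$ of least possible dimension. The $\sigma^iU$ are simple for every multiple of $M_1$, and they span $W$. So $W$ is semisimple as a $\sigma^{M_1}$-module. Replacing $M_1$ by a multiple, we may assume that the number $m$ of isotypic components does not drop under further multiples. Since $W$ is simple, $\sigma$ permutes these components cyclically. Call them $\sigma^iW_0$, with $U\subseteq W_0$. Then $m\mid M_1$. Also $W_0$ is a simple $\sigma^m$-module, since a submodule $U'$ of $W_0$ gives the $\sigma$-submodule $\bigoplus_{i<m}\sigma^iU'$ of $W$.

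Write $W_0\cong U^k$ as a $\sigma^{M_1}$-module. Its endomorphism algebra is the algebra of $k\times k$ matrices over $\Qbar$. Conjugation by $\sigma^m$ is an automorphism of this algebra, so it is conjugation by an invertible element $g$. This fixes $g$. So $g$ commutes with $\sigma^m$ and is therefore scalar. Thus the whole algebra commutes with $\sigma^m$, and $k=1$.

If $m\mid M$, the $\sigma^iW_0$ are simple and pairwise non-isomorphic for $\sigma^{MM_1}$, and hence for $\sigma^M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By hypothesis $V(a)$ has a simple submodule $W$ with $W\cap\cE=0$. Take $m$ and $W_0$ from Lemma~\ref{lem:clifford}, and put $s=\dim W_0$. Choose $0\ne u\in W_0$ and a nonzero section $b$ of $u$ modulo $m$.

As $W_0$ is simple, taking this section is a bijection $W_0\to V(b)$, so $b$ has order $s$. Moreover $V(b)\cap\cE=0$. Otherwise $V(b)$ would contain some $\beta^n$, by Lemma~\ref{lem:elem}. Its preimage $u'\in W_0$ would satisfy $\sigma^mu'=\beta u'$, and so would be elementary.

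Apply Proposition~\ref{prop:key} to $b$, with $s$ in place of both $r$ and $t$, and with $\lfloor N/m\rfloor$ in place of $N$. Put
\[
\Lambda=\frac{10^{-4}}{ms\log(10^4r)}=\frac{r}{ms}\,\lambda,\qquad H(n)=h(u_n,u_{n+m},\dots,u_{n+(s-1)m}).
\]
Since $s\le r$, we find that at least $\Lambda N/3-O(1)$ integers $n\in[N,2N]$ satisfy
\begin{equation}\label{eq:Hlarge}
H(n)\ge10^{-4}\Lambda N-O(1).
\end{equation}

Choose a multiple $M$ of $m$ such that all sections of $a$ modulo $M$ are steady. Put $U_i=\sigma^iV_M(a)$, so that $V(a)=\sum_{0\le i<M}U_i$. Let $I\subseteq[0,M)$ be minimal with $W_0\subseteq\sum_{i\in I}U_i$. We claim that
\begin{equation}\label{eq:I}
|I|\le r/(ms).
\end{equation}
Let $i\in I$, and let $j$ range over $I$ in the following sums. By minimality, the simple $\sigma^M$-module $W_0$ embeds in $\sum_jU_j/\sum_{j\ne i}U_j$. This is a quotient of $\sum_{j\le i}U_j/\sum_{j<i}U_j$. So $W_0$ occurs at least $|I|$ times among the composition factors of the $\sigma^M$-module $V(a)$. Applying powers of $\sigma$, we see that the same holds for each of the $m$ non-isomorphic modules $\sigma^lW_0$. Counting dimensions gives \eqref{eq:I}.

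Write each of $u,\sigma^mu,\dots,\sigma^{(s-1)m}u$ as a sum of elements of the $U_i$ with $i\in I$. We apply (H1), and then Lemma~\ref{lem:transfer} to each section of $a$ modulo $M$. For any fixed $\varepsilon>0$ this gives
\[
H(n)\le2\sum_{i\in I}h(a_{n+i})+\varepsilon n\qquad\text{for almost all }n.
\]
By \eqref{eq:I}, $\Lambda/|I|\ge\lambda$. Take $\varepsilon$ small. For all but $o(N)$ of the integers $n$ in \eqref{eq:Hlarge}, some $i\in I$ then has $h(a_{n+i})\ge10^{-4}\lambda N/3$. Each value $n+i$ arises from at most $|I|$ values of $n$. So, for large $N$, at least $\lambda N/4$ integers $n\in[N,2N]$ satisfy $h(a_n)\ge10^{-4}\lambda n/6$. The theorem follows from \eqref{eq:lambda}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Q}]
By Theorem~\ref{thm:main} we may assume that $a$ is elementary. By Lemma~\ref{lem:elem} it has a unique expression $\sum_{i=1}^rR_i(n)\alpha_i^n$ with distinct $\alpha_i$ and nonzero $R_i$. Uniqueness shows that the set of the $\alpha_i$ is Galois stable, so each $\alpha_i$ has degree at most $r$. If all are roots of unity, the first alternative holds.

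Otherwise, let $\alpha$ be one that is not a root of unity. There is an absolute value on $\Qbar$, extending a usual absolute value of $\Q$, with $|\alpha|\ge2^{1/(4r)}$. If $\alpha$ is not an algebraic integer, take a $p$-adic one with $|\alpha|\ge p^{1/r}$. If it is, use Dimitrov's theorem. Since $\alpha^n\in V(a)$, we get $\max_{0\le i<r}|a_{n+i}|\ge|\alpha|^nn^{-O(1)}$. As the $a_n$ are rational, any $r$ consecutive large integers include some $n$ with $h(a_n)\ge n/(6r)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:almostall}}\label{sec:proof2}

For a pair $(a,b)$ of P-recursive sequences in $\Qbar$, let $\cA(a,b)$ be the $F$-algebra generated by $V_1(a,b)$. It is finitely generated, its elements are P-recursive, and $\sigma$ is a ring automorphism of it. We call the pair \emph{non-degenerate} if every nonzero element of $\cA(a,b)$ is nonzero at almost all $n$.

For a non-degenerate pair, $\cA(a,b)$ is a domain, and taking a section is injective on it. So sections of such a pair are non-degenerate, and they are linearly independent over $F$ if $a$ and $b$ are. The next lemma is familiar from the Galois theory of difference equations \cite{vdPS97}.

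\begin{lemma}\label{lem:nondeg}
\begin{itemize}
\item[(a)] For every pair $(a,b)$ there is $M$ such that all sections modulo $M$ are non-degenerate and steady.
\item[(b)] If $(a,b)$ is non-degenerate and $a,b$ are linearly independent over $F$, then $a/b$ is transcendental over $F$ in the fraction field of $\cA(a,b)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For a residue class $\mathcal C$, let $I(\mathcal C)\subseteq\cA(a,b)$ be the ideal of elements that eventually vanish on $\mathcal C$. The ring is Noetherian, so this family of ideals has a maximal member. Let $M$ be the modulus of the corresponding class. Since $\sigma$ permutes the family, $I(\mathcal C)$ is a maximal member for every class $\mathcal C$ modulo $M$. So an element that eventually vanishes on a subclass of $\mathcal C$ eventually vanishes on $\mathcal C$. By the B\'ezivin--Methfessel theorem, all sections modulo $M$ are non-degenerate. Passing to a multiple of $M$ makes them steady as well.

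(b) The algebraic closure $F'$ of $F$ in the fraction field is finite over $F$ and stable under $\sigma$. Its branch points on the affine line form a finite set invariant under $x\mapsto x+1$, so there are none. By the Riemann--Hurwitz formula, $F'=F$. Finally $a/b\notin F$ by hypothesis.
\end{proof}

Put $h_n=h([a_n:b_n])$, with $h_n=0$ if $a_n=b_n=0$. We call the pair \emph{small} if there is $\theta>0$ such that $\{n:h_n\le\varepsilon n\}$ has upper density at least $\theta$ for every $\varepsilon>0$. The point of the next lemma is that $\theta$ does not depend on the length $R$.

\begin{lemma}\label{lem:runs}
Let $(a,b)$ be non-degenerate and small, with $b\ne0$. After replacing the pair by one of its sections, there is $\theta>0$ such that for all $R\ge1$ and $\varepsilon>0$ the set
\[
\{n:\ h_{n+i}\le\varepsilon n\text{ for }0\le i<R\}
\]
has upper density at least $\theta$.
\end{lemma}
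\begin{proof}
Let $s=\dim V_1(a,b)$. Apply (Sz) with $\ell=s$ and let $\varepsilon\to0$. Only finitely many differences $m$ and residues $j$ can occur. So there are fixed $m$ and $j$ such that the sets
\[
S_\varepsilon=\{n\equiv j\bmod m:\ h_{n+im}\le\varepsilon n\text{ for }0\le i<s\}
\]
have upper density bounded below by a positive number independent of $\varepsilon$.

Put $y_i=\sigma^{im}(a/b)$. The fraction field of $\cA(a,b)$ has transcendence degree at most $s$ over $F$. So for some $l\le s$, the element $y_l$ is algebraic over $F(y_0,\dots,y_{l-1})$. Applying powers of $\sigma^m$ shows that every $y_i$ is algebraic over $F(y_0,\dots,y_{s-1})$.

Fix $i$ and a nonzero polynomial over $\Qbar[x,y_0,\dots,y_{s-1}]$ with root $y_i$. By non-degeneracy, for almost all $n$ this relation can be evaluated at $n$, and its leading coefficient does not vanish there. By (H3) and the bounds for heights of sums and products,
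\[
h_{n+im}\ll_i\log n+h_n+h_{n+m}+\dots+h_{n+(s-1)m}\qquad\text{for almost all }n.
\]
Thus $h_{n+im}\ll_i\varepsilon n$ for almost all $n\in S_\varepsilon$. Since $\varepsilon$ is arbitrary, the section along the class $j$ modulo $m$ has the required property.
\end{proof}

\begin{proposition}\label{prop:notsmall}
Let $(a,b)$ be non-degenerate and steady, with $a,b$ linearly independent over $F$. Then $(a,b)$ is not small.
\end{proposition}
\begin{proof}
Suppose that it is. The hypotheses pass to sections, so we may assume the conclusion of Lemma~\ref{lem:runs}. Let $s=\dim V_1(a,b)$, and let $K$ be a number field of degree $d$ containing all $a_n$ and $b_n$. Take $\psi$ from Lemma~\ref{lem:size}. Let $\Sigma$ be a star of radius $1$ containing the stars given by Lemma~\ref{lem:star} for $a/\psi$ and $b/\psi$.

\emph{Step 1: parameters.} For $k\ge2$ put
\[
R=(k+1)^s,\qquad\delta=\frac{\theta}{4R},\qquad\gamma=\frac{k\delta}{200}.
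\]
Since $\log(1/\delta)=O(\log k)$, we can fix first $k$ and then $\varepsilon>0$ so that
\begin{equation}\label{eq:params}
d\delta\log(3e/\delta)+(d+1)k\varepsilon<\gamma/2 .
\end{equation}
By Dirichlet's theorem there is $D\ge1$ with $|\arg\zeta^D|\le\gamma/k$ for all directions $\zeta$ of $\Sigma$. Put $a'_n=a_{Dn}$, $b'_n=b_{Dn}$, $\psi'_n=\psi_{Dn}$, and
\[
u^{(i)}_n=(a'_n)^i(b'_n)^{k-i}\qquad(0\le i\le k).
\]

Given $N$, call an integer $n\in[N,3N]$ \emph{good} if
\[
h_{Dn}\le\varepsilon N\qquad\text{and}\qquad\max(|a'_n|,|b'_n|)\ge e^{-\varepsilon N}\psi'_n .
\]
Put $\varepsilon'=\varepsilon/(2D)$. By Lemmas~\ref{lem:runs} and~\ref{lem:size}, there is a set of integers $l$ of upper density at least $\theta$ such that $h_{l+i}\le\varepsilon'l$ and $\max(|a_{l+i}|,|b_{l+i}|)\ge e^{-\varepsilon'l}\psi_{l+i}$ for $0\le i<RD$. The integers $n=\lceil l/D\rceil$ also form a set of upper density at least $\theta$. Hence, for infinitely many $N$, there are at least $\theta N/2$ integers $n\in[N,2N]$ such that $n,n+1,\dots,n+R-1$ are all good. Let $N\to\infty$ through these values, and put $L=\lfloor\delta N\rfloor$ and $\ell=(k+1)L$.

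\emph{Step 2: a nonzero determinant.} We claim that the $\ell$ sequences $\binom nju^{(i)}_n$, with $0\le j<L$ and $0\le i\le k$, are linearly independent on the good integers.

By Lemma~\ref{lem:nondeg}(b) for $(a',b')$, no nontrivial linear combination of them is eventually zero. The shifts of $u^{(i)}$ lie in the span of the monomials of degree $k$ in a basis of $V_1(a',b')$. So $u^{(i)}$ has order at most $(k+1)^{s-1}$, and the sum of these orders is at most $R$. By Lemma~\ref{lem:zero}, a nontrivial combination has at most $RL+O(1)<\theta N/2$ runs of $R$ consecutive zeros. This proves the claim.

We can therefore choose good integers $n_1,\dots,n_\ell$ such that
\[
\Delta=\det\Big(\binom{n_l}{j}u^{(i)}_{n_l}\Big)_{(i,j),\,l}\ne0 .
\]
The binomial coefficients here are at most $B:=(3e/\delta)^{\delta N}$.

\emph{Step 3: the analytic estimate.} If $w_1,\dots,w_k\in\Sigma$, then $(w_1\cdots w_k)^D$ is zero or has modulus at most $1$ and argument in $[-\gamma,\gamma]$. So it lies in the open set
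\[
U=\{w:|w|<e^{-\gamma}\}\cup\{e^\xi:|\xi|<2\gamma\}.
\]
The same holds for $w_1,\dots,w_k$ in a small neighbourhood of $\Sigma$. Take the measures of Lemma~\ref{lem:star} on that neighbourhood, and push their products forward by this map. We obtain measures $\nu_i$ on $U$, independent of $N$, with $u^{(i)}_n/(\psi'_n)^k=\int w^n\,d\nu_i$.

Let $n\in[N,3N]$ and $T=\lceil45\gamma N\rceil$. On the first part of $U$ we have $|w^n|\le e^{-\gamma N}$. On the rest, $w^n=e^{\xi n}$ differs from $\sum_{p<T}(\xi n)^p/p!$ by at most
\[
\sum_{p\ge T}(6e\gamma N/p)^p\le\sum_{p\ge T}e^{-p}.
\]
So there are complex polynomials $Q_i$ of degree less than $T$ with
\[
u^{(i)}_n/(\psi'_n)^k=Q_i(n)+O(e^{-\gamma N})\qquad(N\le n\le3N).
\]
The left side has modulus at most $e^{o(N)}$, and hence so does $Q_i(n)$.

Divide the $l$th column of $\Delta$ by $(\psi'_{n_l})^k$. The resulting matrix is the sum of the matrix $\big(\binom{n_l}jQ_i(n_l)\big)$ and an error matrix with entries $O(Be^{-\gamma N})$. The first matrix has entries of modulus at most $Be^{o(N)}$. Its rows are values of polynomials of degree less than $L+T$, so its rank is at most $L+T\le\ell/2$. Expand the determinant by multilinearity in the rows. Every nonzero term contains at least $\ell/2$ rows of the error matrix. Since $2^\ell\ell!=e^{o(N\ell)}$ and the $n_l$ are good, we obtain
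\begin{equation}\label{eq:small}
|\Delta|\le B^\ell\,e^{(k\varepsilon-\gamma/2+o(1))N\ell}\prod_l\max(|a'_{n_l}|,|b'_{n_l}|)^k .
\end{equation}

\emph{Step 4: the product formula.} For each of the other $d-1$ embeddings $\tau$, and for each finite place $v$, we have
\[
|\tau\Delta|\le\ell!\,B^\ell\prod_l\max(|\tau a'_{n_l}|,|\tau b'_{n_l}|)^k,\qquad
|\Delta|_v\le\prod_l\max(|a'_{n_l}|_v,|b'_{n_l}|_v)^k .
\]
Insert these bounds and \eqref{eq:small} into the product formula, and use $h_{Dn_l}\le\varepsilon N$. After multiplying by $d/(N\ell)$ we obtain
\[
0\le d\delta\log(3e/\delta)+(d+1)k\varepsilon-\gamma/2+o(1).
\]
This contradicts \eqref{eq:params}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almostall}]
Take $M$ from Lemma~\ref{lem:nondeg}(a), and consider the section of $(a,b)$ along a class modulo $M$. If its two entries are linearly dependent over $F$, then (i) holds. Otherwise it is not small, by Proposition~\ref{prop:notsmall}. Since $h_n=0$ when $b_n=0$ and $h_n=h(a_n/b_n)$ otherwise, this is (ii).
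\end{proof}

\begin{remark}\label{rem:gevrey}
The bound of size $n\log n$ in \cite[Theorem~1.1(a)]{BNZ23} also holds on almost all of a residue class. Suppose that $f\in K[[z]]$ is D-finite, is not a polynomial, and has radius of convergence $0$ or $\infty$. Then $|\kappa|\ge1/r$ in Theorem~\ref{thm:PK}. Choose a steady section of $a$ along which the upper limit in that theorem is attained, and apply Lemma~\ref{lem:size} to it with $b=0$. For almost all $n$ in the corresponding class we get $\log|a_n|=\kappa n\log n+O(n)$, and hence
\[
h(a_n)\ge\frac{n\log n}{r[K:\Q]}-O(n).
\]
\end{remark}

\section{Concluding Remarks}\label{sec:conclude}

We first verify the example used in Remark~\ref{rem:sharp}.

\begin{proposition}\label{prop:example}
Let $\sum a_nz^n=(1-4z^r)^{-1/2}=\sum\binom{2m}mz^{rm}$. Then $a$ is irreducible, is not elementary, and has order $r$.
\end{proposition}
\begin{proof}
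The sequences $\sigma^ia$ with $0\le i<r$ have disjoint supports, and $\sigma^r$ multiplies $\sigma^ia$ by
\[
R_i(x)=\frac{4(x+i)+2r}{x+i+r}.
\]
So the order is $r$. For any $g\in F^*$, the orders of $g(x+r)/g(x)$ at the points of $-i+r\Z$ have sum zero. For $R_i$, and for $R_i/R_j$ with $j\ne i$, this sum is negative. Hence the lines $F\sigma^ia$ are pairwise non-isomorphic $\sigma^r$-modules, and none is isomorphic to a line $F\alpha^n$.

By Lemma~\ref{lem:elem}, $a$ is not elementary. Moreover, every $\sigma^r$-submodule of $V(a)$ is a sum of some of these lines. As $\sigma$ permutes the lines cyclically, $a$ is irreducible.
\end{proof}

So the infimum of $\limsup h(a_n)/n$ over irreducible non-elementary sequences of order $r$ lies between $c/(r\log2r)$ and $(\log4)/r$. We have not been able to prove the exact analogue of Dimitrov's theorem.

\begin{question}
Is there an absolute constant $c'>0$ such that every non-elementary P-recursive sequence in $\Qbar$ of order $r$ satisfies $h(a_n)\ge c'n/r$ on a set of positive density?
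\end{question}

Our proof loses the factor $\log2r$ through the size of the integer-valued polynomials in Proposition~\ref{prop:key}. It loses a further factor $r$ only when every irreducible sequence in $V(a)$ is elementary.

Theorem~\ref{thm:almostall} also stops short of the strongest conceivable statement, because our $\varepsilon$ shrinks with the permitted density of exceptions.

\begin{question}
In Theorem~\ref{thm:almostall}(ii), is there a single $\varepsilon>0$ with $h(a_n/b_n)\ge\varepsilon n$ for almost all $n\in\mathcal C$?
\end{question}

The same bound for all large $n\in\mathcal C$ would extend the Skolem--Mahler--Lech theorem to P-recursive sequences in $\Qbar$. Finally, nothing here excludes growth strictly between $n$ and $n\log n$. That part of the classification proposed in \cite[\S4]{BNZ23} remains open.

\end{document}
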